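\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\I}{\mathbf{1}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BX}{\mathbb{X}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KS}{\boldsymbol{\delta}}
\DeclareMathOperator{\BV}{Var}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Two-sided bounds in the normal approximation of Poisson hull estimators}
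\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Last and Molchanov bounded from above the Wasserstein distance between
a Poisson hull estimator and the normal law. We prove a smaller bound,
which holds for every hull operator without their integrability
conditions. For nonnegative integrands we reverse it, up to a Lindeberg
term and a logarithm which cannot be improved. Consequently, under the
Lindeberg condition the estimator is asymptotically normal if and only
if the weighted mass missed by the hull obeys a law of large numbers.
For hulls of finite Carath\'eodory rank we obtain two-sided bounds
without the logarithm, also for the Kolmogorov distance. They yield a
Berry--Esseen bound for the Baldin--Rei{\ss} volume estimator which is
uniform over all convex bodies of a given dimension.
\end{abstract}

\maketitle

\section{Introduction}

The convex hull of a Poisson sample underestimates the volume of the
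convex body from which the sample is drawn. Baldin and Rei{\ss}
\cite{BR} removed this bias by adding a multiple of the number of
vertices, and similar estimators for integrals of a boundary function
appear in \cite{RS,RW}. Last and Molchanov \cite{LM} derived all of
them from an abstract hull operator and identified the estimation error
as a Kabanov--Skorohod integral. Their limit theorem
\cite[Theorem~7.1]{LM} rests on their joint work \cite{LMS} with
Schulte. Under three integrability conditions, it bounds the
Wasserstein distance to the normal law by a sum $T_1+T_3+T_4+T_5$ of
integrals of difference operators. Like the second order Poincar\'e
inequalities, see \cite{TY} for a recent version, this bound is
one-sided. It does not tell for which hulls the estimator is
asymptotically normal, or which of its terms reflect the true error.
These two questions are the subject of the present paper.

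The answer is easiest to describe for convex hulls. Let $\eta$ be a
Poisson process on $\R^d$ with a finite diffuse intensity measure
$\lambda$, and let $\partial\eta$ be the set of vertices of
$\conv(\eta)$. Then $\hat F=\lambda(\conv(\eta))+\card(\partial\eta)$
is an unbiased estimator of $F=\lambda(\R^d)$ with variance
$\sigma^2=\BE\lambda(\R^d\setminus\conv(\eta))$. Put
\[
  W:=\sigma^{-1}(\hat F-F),\qquad
  V:=\sigma^{-2}\lambda\big(\R^d\setminus\conv(\eta)\big).
\]
We show that, along any sequence of intensity measures with
$\sigma\to\infty$, the error $W$ converges in distribution to a
standard Gaussian variable $N$ if and only if $V\to1$ in probability.

For a general hull and a general estimand $F=\int f\,d\lambda$, the
distance to the normal law is governed by three numbers defined in
\eqref{eq:char}: a Lindeberg term $L$, a number $\Gamma$ measuring how
much $V$ drops when one point is added, and the truncated variance
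$\Delta$ of $V$. We prove that, with an absolute constant $C$,
\begin{align}
  d_W(W,N)&\le C(L+\Gamma+\Delta), \label{eq:intro1}\\
  \Gamma+\Delta&\le C\eps\log(2+1/\eps)\quad\text{if } f\ge0,
  \text{ where }\eps:=L+d_W(W,N). \label{eq:intro2}
\end{align}
In the notation of \cite{LM}, the right-hand side of \eqref{eq:intro1}
is at most a constant times $T_3+\min(T_1,T_1^2+T_4)$. Thus $T_5$ and
the integrability conditions are not needed, and $T_1$ may be squared.
Examples show that the logarithm in \eqref{eq:intro2} has the right
order, that \eqref{eq:intro2} fails for signed $f$, and that
\eqref{eq:intro1} fails for the Kolmogorov distance. For hulls of
finite rank we prove two-sided bounds which are free of these three
limitations.

The main observation is that adding a point to $\eta$ acts on the
estimation error, up to the contribution of the point itself, as a
conditional expectation. This takes the place of the repeated
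integration by parts in \cite{LMS}. Since the hull grows with $\eta$,
the remaining term can be written as a covariance and has a definite
sign. We combine this with known tools: the spatial Markov property
\cite{Zuyev,LM26,Khezeli}, comparison of Skorohod integrals with normal
mixtures \cite{NNP}, a second use of Stein's equation in the spirit of
\cite{NP}, the monotonicity argument for the Kolmogorov distance from
\cite{SZ,LPY}, and random thinning as in \cite{CS}.

Section~\ref{sec:hull} recalls hull operators and their Markov
property. Section~\ref{sec:error} derives an approximate Stein identity
for the estimation error, from which \eqref{eq:intro1} and
\eqref{eq:intro2} are obtained in Section~\ref{sec:normal}.
Section~\ref{sec:rank} treats hulls of finite rank. It is applied in
Section~\ref{sec:convex} to the volume estimator of \cite{BR} in an
arbitrary convex body; the normal approximation of this estimator in
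\cite{Gry} concerns smooth bodies. Section~\ref{sec:examples} contains
the examples. Three longer proofs are given in the supplement at the
end of the paper.

\section{The hull operator}\label{sec:hull}

We work in the setting of \cite{LM}. Let $\BX$ be a Borel space with a
localising ring, and let $\bN$ be the space of locally finite counting
measures on $\BX$. We write $\mu_B$ for the restriction of a measure
$\mu$ to $B$, and $x\in\mu$ if $\mu(\{x\})>0$. A \emph{generator} is a
measurable map $\partial\colon\bN\to\bN$ such that, for all
$\mu,\mu',\psi\in\bN$,
\begin{enumerate}
\item[(H1)] $\partial\mu\le\mu$;
\item[(H2)] $\partial(\mu+\delta_x)=\partial\mu+\delta_x$ if
  $x\in\partial\mu$;
\item[(H3)] $\partial(\partial\mu+\mu')=\partial\mu$ if
  $\mu'\le\mu-\partial\mu$;
\item[(H4)] $\partial(\mu+\psi)=\partial(\mu'+\psi)$ if $\mu'\le\mu$
  and $\partial\mu'=\partial\mu$.
\end{enumerate}
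The \emph{hull} of $\mu$ is
$[\mu]:=\{x:\partial(\mu+\delta_x)=\partial\mu\}$, and
$H_x(\mu):=\I\{x\notin[\mu]\}$. By (H3), (H4) and
\cite[Lemmas~2.4 and~2.5]{LM}, the hull increases with $\mu$, and
\begin{equation}\label{eq:facts}
  H_x(\mu+\delta_x)=H_x(\mu),\quad [\mu]=[\partial\mu],\quad
  \partial\mu=\mu_{[\mu]^c},\quad
  \partial(\mu+\delta_x)=\partial(\partial\mu+\delta_x).
\end{equation}
The difference operator is $D_xY(\mu):=Y(\mu+\delta_x)-Y(\mu)$, and its
iterates are denoted by $D^j_{x_1,\dots,x_j}$.

Let $\eta$ be a Poisson process on $\BX$ with a locally finite
intensity measure $\lambda$. The argument $\eta$ is often omitted, so
that $H_x=H_x(\eta)$. The next lemma is a special case of
\cite[Corollary~2.3]{LM26}. We include a short proof.

\begin{lemma}\label{lem:markov}
Let $\nu=0$ or $\nu=\delta_x$, and put $\zeta:=\partial(\eta+\nu)$.
Then $\eta_{[\zeta]^c}$ is a function of $\zeta$ and, given $\zeta$,
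the process $\xi:=\eta_{[\zeta]}$ is Poisson with intensity measure
$\lambda_{[\zeta]}$.
\end{lemma}
\begin{proof}
By \eqref{eq:facts}, $\eta_{[\zeta]^c}=\zeta-\nu_{[\zeta]^c}$, and
$y\in[\eta+\nu+\delta_y]$ if and only if $y\in[\zeta]$. In this case,
adding $y$ to $\eta$ leaves $\zeta$ unchanged and adds $\delta_y$ to
$\xi$. The Mecke equation thus gives, for measurable $g\ge0$,
\[
  \BE\int g(\zeta,y,\xi)\,\xi(dy)
  =\BE\int g(\zeta,y,\xi+\delta_y)\,\lambda_{[\zeta]}(dy).
\]
All spaces are Borel, so the conditional law of $\xi$ given $\zeta$
almost surely satisfies the Mecke equation with the measure
$\lambda_{[\zeta]}$. This characterises the Poisson law
\cite[Theorem~4.1]{LP}.
\end{proof}

\section{The estimation error}\label{sec:error}

Below, $c$ and $C$ are positive absolute constants which may change
from line to line; a subscript indicates dependence on a parameter. The
standard normal distribution function and density are $\Phi$ and
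$\varphi$.

\subsection{Three characteristics}

Fix $f\in L^1(\lambda)\cap L^2(\lambda)$. The Poisson hull estimator of
$F=\int f\,d\lambda$ is
$\hat F=\int_{[\eta]}f\,d\lambda+\int f\,d(\partial\eta)$. Hence
$\hat F-F=I(f)$, where
\[
  I(k):=\int k(x)H_x\,(\eta-\lambda)(dx),\qquad
  k\in L^1(\lambda)\cap L^2(\lambda).
\]
By Lemma~\ref{lem:markov}, $I(k)$ is the conditional expectation of
$\int k\,d(\eta-\lambda)$ given $\partial\eta$. So $\BE I(k)=0$, and
the conditional variance formula gives
$\BE I(k)^2=\int k(x)^2\,\BE H_x\,\lambda(dx)$, as in
\cite[Theorem~5.1]{LM}. For square integrable $Y=Y(\eta)$, the Mecke
equation and \eqref{eq:facts} yield
\begin{equation}\label{eq:dual}
  \BE[I(k)Y]=\int k(x)\,\BE[H_xD_xY]\,\lambda(dx).
\end{equation}

Assume that $\sigma^2:=\BV\hat F>0$, and let
\[
  u:=f/\sigma,\qquad W:=I(u)=(\hat F-F)/\sigma,\qquad
  V:=\int u(x)^2H_x\,\lambda(dx).
\]
The variable $V$ is bounded, $\BE V=1$ and $D_xV\le0$. With
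$\rho(v):=\min(|v-1|,(v-1)^2)$, define
\begin{equation}\label{eq:char}
\begin{gathered}
  L:=\int u(x)^2\min(1,|u(x)|)\,\BE H_x\,\lambda(dx),\\
  \Gamma:=\int|u(x)|\,\BE|D_x\log(1+V)|\,\lambda(dx),\qquad
  \Delta:=\BE\rho(V).
\end{gathered}
\end{equation}
Note that $\Delta\le\min(2,\BV V)$. If $q\in C^2[0,\infty)$ and
$q''>0$, then $q(v)-q(1)-q'(1)(v-1)\ge c_q\rho(v)$, whence
\begin{equation}\label{eq:jensen}
  \BE q(V)-q(1)\ge c_q\Delta.
\end{equation}

\begin{lemma}\label{lem:gamma}
Let $\Lambda:=\log((1+V)/2)$. Then $\Lambda^2\le\rho(V)$ and
$\Gamma=-\BE[I(|u|)\Lambda]\le\sqrt\Delta$.
\end{lemma}
\begin{proof}
The first inequality is elementary. We have $D_x\Lambda\le0$, and
$D_x\Lambda=0$ if $H_x=0$. So the identity follows from
\eqref{eq:dual}. Since $\BE I(|u|)^2=1$, it remains to apply the
Cauchy--Schwarz inequality.
\end{proof}

\subsection{Adding a point}

From now on $k:=u\I\{|u|\le1\}$ and $X:=I(k)$. Then
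\begin{equation}\label{eq:trunc}
  \BE|W-X|\le2L,\qquad \BE(W-X)^2\le L,\qquad \BE X^2\le1.
\end{equation}
For $x\in\BX$, let $\cF_x$ be the $\sigma$-field generated by
$\partial(\eta+\delta_x)$, and put
\[
  X_x:=\int k(z)H_z(\eta+\delta_x)\,(\eta-\lambda)(dz),\qquad
  V_x:=V(\eta+\delta_x).
\]
By \eqref{eq:facts}, $\cF_x\subset\sigma(\partial\eta)$, the variables
$H_x$, $X_x$, $V_x$ are $\cF_x$-measurable, and
$X(\eta+\delta_x)=X_x+k(x)H_x$. Define
\[
  A_x:=\frac{X-X_x}{\sqrt{1+V_x}},\qquad
  B_x:=\frac{V-V_x}{1+V_x}\ge0,\qquad
  \gamma_x:=\BE[\log(1+B_x)\mid\cF_x],
\]
so that $\Gamma=\int|u(x)|\,\BE\gamma_x\,\lambda(dx)$. The following
estimates play the role of Lenglart's inequality for martingales.

\begin{lemma}\label{lem:incr}
We have $\BE[X\mid\cF_x]=X_x$ and
\[
  \big|\BE[A_xe^{-B_x}\mid\cF_x]\big|\le\gamma_x,\qquad
  \BE[A_x^2e^{-B_x}\mid\cF_x]\le2\gamma_x,\qquad
  \BE[\min(1,A_x^2)\mid\cF_x]\le3\gamma_x.
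\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:markov}, $X$ and $X_x$ are the conditional
expectations of $\int k\,d(\eta-\lambda)$ given $\partial\eta$ and
$\cF_x$, respectively. This proves the first claim. For
$\theta\in[-1,1]$, the conditional expectation of
$\exp(\theta\int k\,d\eta-\int(e^{\theta k}-1)\,d\lambda)$ given
$\partial\eta$ is
\[
  \exp\Big(\theta X-\int\big(e^{\theta k(z)}-1-\theta k(z)\big)H_z\,
  \lambda(dz)\Big).
\]
Given $\cF_x$, it is the same expression with $X_x$ and
$H_z(\eta+\delta_x)$ in place of $X$ and $H_z$. The quotient of the two
therefore has conditional expectation one given $\cF_x$. Since
$e^y-1-y\le y^2$ on $[-1,1]$ and $H_z(\eta+\delta_x)\le H_z$, we obtain
\[
  \BE\big[\exp\big(\theta(X-X_x)-\theta^2(V-V_x)\big)\mid\cF_x\big]\le1.
\]
Approximation by simple functions and Fatou's lemma extend this to
$\cF_x$-measurable $\theta$ with values in $[-1,1]$. The choice
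$\theta=\pm(1+V_x)^{-1/2}$ gives
\[
  \BE\big[(e^{\pm A_x}-1)e^{-B_x}\mid\cF_x\big]
  \le\BE[1-e^{-B_x}\mid\cF_x]\le\gamma_x.
\]
Now use $\pm a\le e^{\pm a}-1$, $a^2\le e^a+e^{-a}-2$ and
$\min(1,a^2)\le a^2e^{-b}+1-e^{-b}$ for $b\ge0$.
\end{proof}

\subsection{An approximate Stein identity}

Let $G(m,v)$ be a function on $\R\times[0,\infty)$. Primes denote
derivatives in $m$. We assume that $G$ and $G'$ are locally Lipschitz
and that $G'$ and $G''$ are bounded. Put
\begin{align*}
  S(G)&:=\BE[VG'(X,V)-XG(X,V)],\\
  J(G)&:=\int k(x)\,\BE\big[H_x\big(G(X,V)-G(X_x,V_x)\big)\big]\,
  \lambda(dx),\\
  Q(G)&:=\int k(x)^2\,\BE\big[H_x\big|G'(X,V)-G'(X_x,V_x)\big|\big]\,
  \lambda(dx).
\end{align*}
We consider two sets of conditions, with a constant $M$:
\begin{enumerate}
\item[(G1)] $|G'|\le M$, $\ |G''|\le M(1+v)^{-1/2}$,
  $\ |\partial_vG'|\le M(1+v)^{-1}$;
\item[(G2)] $|G|\le M$, $\ |G'|\le M(1+v)^{-1/2}$,
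  $\ \max(|G''|,|\partial_vG|)\le M(1+v)^{-1}$.
\end{enumerate}

\begin{proposition}\label{prop:stein}
We have
\begin{equation}\label{eq:SJ}
  |S(G)-J(G)|\le(\|G'\|_\infty+\|G''\|_\infty)L+Q(G).
\end{equation}
Furthermore,
\begin{enumerate}
\item[(i)] under {\rm(G1)}, $Q(G)\le6M\sqrt{L\Gamma}$;
\item[(ii)] under {\rm(G2)}, $|J(G)|\le5M\Gamma$;
\item[(iii)] if $f\ge0$ and $G$ is convex in $m$ and nondecreasing in
  $v$, then $J(G)\ge0$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:dual},
\[
  S(G)-J(G)=\BE[VG'(X,V)]-\int k(x)\,
  \BE\big[H_x\big(G(X_x+k(x),V_x)-G(X_x,V_x)\big)\big]\,\lambda(dx).
\]
Replacing $V$ by $\int k(x)^2H_x\,\lambda(dx)$ in front of $G'$ costs
at most $\|G'\|_\infty L$. Replacing the increment of $G$ by
$k(x)G'(X_x,V_x)$ costs at most $\|G''\|_\infty L$. This proves
\eqref{eq:SJ}. In the rest of the proof we pass from $(X,V)$ to
$(X_x,V_x)$ through $(X,V_x)$.

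(i) The difference in $Q(G)$ is at most
$2M\min(1,\log(1+B_x))+2M\min(1,|A_x|)$. By Lemma~\ref{lem:incr}, its
second moment is at most $32M^2\BE\gamma_x$. Write
$k^2=|k|^{3/2}|k|^{1/2}$ and apply the Cauchy--Schwarz inequality.

(ii) First, $|G(X,V)-G(X,V_x)|\le M\log(1+B_x)$. Next, put
$Y:=G(X,V_x)-G(X_x,V_x)$. Then $(1-e^{-B_x})|Y|\le2M\log(1+B_x)$.
Taylor's formula gives $|Y-bA_x|\le MA_x^2/2$ for an $\cF_x$-measurable
$b$ with $|b|\le M$. So $|\BE[e^{-B_x}Y\mid\cF_x]|\le2M\gamma_x$ by
Lemma~\ref{lem:incr}. Since $H_x$ is $\cF_x$-measurable, the claim
follows.

(iii) We have $G(X,V)\ge G(X,V_x)$, and
$\BE[G(X,V_x)\mid\cF_x]\ge G(X_x,V_x)$ by Jensen's inequality.
\end{proof}

\section{Normal approximation}\label{sec:normal}

Let $d_W$ and $d_K$ denote the Wasserstein and the Kolmogorov distance.

\begin{theorem}\label{thm:main}
For every generator and every $f\in L^1(\lambda)\cap L^2(\lambda)$ with
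$\sigma>0$,
\begin{align}
  d_W(W,N)&\le C(L+\Gamma+\Delta),\label{eq:upper}\\
  \Delta&\le C\big(L+\Gamma+\min(d_W(W,N),d_K(W,N))\big).\label{eq:lower}
\end{align}
In particular, $d_W(W,N)\le C(L+\sqrt\Delta)$.
\end{theorem}
\begin{proof}
Let $h$ be smooth with bounded derivatives of orders two to four. Put
$h_t(m):=\BE h(m+\sqrt tN)$ and $q(v):=h_v(0)$, and define
\[
  G_h(m,v):=-\int_0^1h'_{v(1-s^2)}(sm)\,ds.
\]
Integrating the derivative of $s\mapsto h_{v(1-s^2)}(sm)$ over $[0,1]$
shows that
\begin{equation}\label{eq:steineq}
  vG_h'(m,v)-mG_h(m,v)=h(m)-q(v).
\end{equation}
With all derivatives of $h_{v(1-s^2)}$ evaluated at $sm$, the heat
equation gives
\begin{equation}\label{eq:derivs}
\begin{aligned}
  G_h'&=-\int_0^1s\,h''_{v(1-s^2)}\,ds, &
  \partial_vG_h&=-\frac12\int_0^1(1-s^2)\,h'''_{v(1-s^2)}\,ds,\\
  G_h''&=-\int_0^1s^2\,h'''_{v(1-s^2)}\,ds, &
  \partial_vG_h'&=-\frac12\int_0^1s(1-s^2)\,h''''_{v(1-s^2)}\,ds.
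\end{aligned}
\end{equation}

To prove \eqref{eq:upper}, it suffices to consider such $h$ with
$|h'|\le1$. Then $|h_t^{(j)}|\le Ct^{-(j-1)/2}$ for $1\le j\le4$, so
that
\[
  |G_h|\le1,\quad |G_h'|\le Cv^{-1/2},\quad
  |\partial_vG_h|\le Cv^{-1},\quad |\partial_vG_h'|\le Cv^{-3/2}.
\]
The function $y\mapsto G_h(\sqrt v\,y,v)$ is the bounded solution of
the standard Stein equation for the $1$-Lipschitz function
$y\mapsto h(\sqrt v\,y)/\sqrt v$. Hence $|G_h''|\le2/v$ by
\cite[Lemma~2.4]{CGS}. Therefore $G(m,v):=G_h(m,v\vee\frac12)$
satisfies (G1) and (G2) with an absolute constant, and
Proposition~\ref{prop:stein} gives $|S(G)|\le C(L+\Gamma)$. By
\eqref{eq:steineq},
\[
  \big|\BE h(X)-\BE q(V\vee\tfrac12)\big|
  \le|S(G)|+C\,\BP(V<\tfrac12)\le C(L+\Gamma+\Delta).
\]
Since $|q'(v)|\le Cv^{-1/2}$ and $|q''(v)|\le Cv^{-3/2}$, we have
\[
  |q(v\vee\tfrac12)-q(1)-q'(1)(v-1)|\le C\rho(v).
\]
As $\BE V=1$, it follows that
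$|\BE q(V\vee\frac12)-\BE h(N)|\le C\Delta$. Together with
\eqref{eq:trunc}, this proves \eqref{eq:upper}.

For \eqref{eq:lower}, take $h(m):=e^{-m^2/2}$. Then
$q(v)=(1+v)^{-1/2}$ and $|h_t^{(j)}|\le C(1+t)^{-(j+1)/2}$ for $j\le4$.
Use \eqref{eq:derivs}, the inequality $1+v(1-s^2)\ge(1-s^2)(1+v)$ and,
for $G_h''$, the identity
$\int_0^12s(1+v(1-s^2))^{-2}ds=(1+v)^{-1}$. They show that $G_h$ itself
satisfies (G1) and (G2). Thus $|\BE h(W)-\BE q(V)|\le C(L+\Gamma)$, and
\eqref{eq:jensen} yields
\[
  c\Delta\le\BE h(W)-\BE h(N)+C(L+\Gamma).
\]
This implies \eqref{eq:lower}, since $h$ is $1$-Lipschitz and has total
variation $2$. The last claim follows from Lemma~\ref{lem:gamma} and
$\Delta\le2$.
\end{proof}

\begin{remark}
Absorb the intensity parameter $t$ of \cite[Theorem~7.1]{LM} into
$\lambda$. The terms of that theorem satisfy
\[
  T_1^2=\int\BE(D_xV)^2\lambda(dx),\quad
  T_3=\int|u(x)|^3\BE H_x\,\lambda(dx),\quad
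  T_4\ge3\int|u(x)|\,\BE|D_xV|\,\lambda(dx).
\]
Hence $L\le T_3$ and $\Gamma\le T_4/3$, and the Poincar\'e inequality
\cite[Section~18.3]{LP} gives $\Delta\le T_1^2$. So
\[
  d_W(W,N)\le C\big(T_3+\min(T_1,\,T_1^2+T_4)\big),
\]
which contains that theorem up to the value of the constant.
\end{remark}

For nonnegative $f$, the term $\Gamma$ can be moved to the left-hand
side of \eqref{eq:lower}. The proof is in the supplement.

\begin{theorem}\label{thm:converse}
Assume in addition that $f\ge0$, and let $\eps:=L+d_W(W,N)$. Then
\[
  c\,\eps\le L+\Gamma+\Delta\le C\eps\log(2+1/\eps).
\]
\end{theorem}

\begin{corollary}\label{cor:iff}
Consider a sequence of spaces, generators, intensity measures and
functions $f_n$ satisfying the Lindeberg condition $L_n\to0$. If
$V_n\to1$ in probability, then $W_n\to N$ in distribution. If all $f_n$
are nonnegative, the converse is also true.
\end{corollary}
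\begin{proof}
Since $V_n\ge0$ and $\BE V_n=1$, convergence of $V_n$ to one in
probability is equivalent to $\Delta_n\to0$. Since $\BE W_n^2=1$,
convergence of $W_n$ to $N$ in distribution is equivalent to
$d_W(W_n,N)\to0$. Apply Theorems~\ref{thm:main} and~\ref{thm:converse}.
\end{proof}

\begin{remark}
The Lindeberg condition holds if the $f_n$ are uniformly bounded and
$\sigma_n\to\infty$. We do not claim that it is necessary. The variance
estimator $\hat V:=\int f^2\,d(\partial\eta)$ proposed in \cite{LM}
satisfies $\BE|\sigma^{-2}\hat V-V|\le\sqrt L+2L$, as one sees by
splitting $u^2$ into $k^2$ and $u^2-k^2$. So, for nonnegative $f$ and
under the Lindeberg condition, $\hat F$ is asymptotically normal
exactly when $\hat V/\sigma^2\to1$ in probability.
\end{remark}

\section{Generators of finite rank}\label{sec:rank}

Let $r\ge1$. A generator has \emph{rank at most $r$} if, whenever
$z\in[\mu]$, there is $\mu'\le\mu$ with $\mu'(\BX)\le r$ and
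$z\in[\mu']$. The generators with the prime property of \cite{LM} have
rank at most one. By Carath\'eodory's theorem, the convex hull in
$\R^d$ has rank at most $d+1$.

Let $\eta'$ be obtained from $\eta$ by retaining each point
independently with probability $1/2$. Denote by $\cP_j(z,\mu)$ the set
of $(x_1,\dots,x_j)\in\BX^j$ with the following property: for each $i$
there is a set $E\subset\{1,\dots,j\}\setminus\{i\}$ such that
$D_{x_i}H_z(\mu+\sum_{l\in E}\delta_{x_l})\ne0$.

\begin{lemma}\label{lem:pivotal}
If the rank is at most $r$, then
$\BE\lambda^j(\cP_j(z,\eta))\le2^j(jr^j)^j\,\BE H_z(\eta')$ for all
$z\in\BX$ and $j\ge1$.
\end{lemma}
\begin{proof}
Label the points of $\eta$, with distinct labels for multiple points.
Call a finite set of points \emph{freeing} if $z$ lies outside the hull
after this set is deleted. There are at most $r^j$ minimal freeing sets
with at most $j$ elements. To see this, grow a tree from the empty set.
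At a node $U$ which is not freeing and has fewer than $j$ elements,
choose at most $r$ points outside $U$ whose hull contains $z$. Let the
children of $U$ be obtained by adding one of these points. Every
freeing set containing $U$ contains a child of $U$. So every minimal
freeing set with at most $j$ elements is one of the at most $r^j$
leaves.

By the multivariate Mecke equation, $\BE\lambda^j(\cP_j(z,\eta))$ is
the mean number of tuples $\bx$ of distinct labelled points with
$\bx\in\cP_j(z,\eta-\sum_l\delta_{x_l})$. Each component $x_i$ of such
a tuple belongs to a freeing set $U$ of at most $j$ points for which
$U\setminus\{x_i\}$ is not freeing. Hence it belongs to a minimal
freeing set of at most $j$ points, and there are at most $(jr^j)^j$
such tuples. If there is at least one, then
$\BP(z\notin[\eta']\mid\eta)\ge2^{-j}$.
\end{proof}

For bounded $f$, put
\[
  \beta:=\frac{\sup|f|}{\sigma},\qquad
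  \vartheta:=\int u(z)^2\,\BE H_z(\eta')\,\lambda(dz)\ge1.
\]
Thus $\vartheta/2$ is the factor by which the variance of $\hat F$
changes when the intensity is halved. The next result, proved in the
supplement, does not restrict the sign of $f$.

\begin{theorem}\label{thm:rank}
Assume that the generator has rank at most $r$ and that $f$ is bounded.
Then, for both $d_*=d_W$ and $d_*=d_K$,
\[
  c\Delta-C_r\beta\vartheta\le d_*(W,N)\le C\Delta+C_r\beta\vartheta.
\]
\end{theorem}

In particular, suppose that $r$, $\sup|f|$ and $\vartheta$ stay
bounded. Then either distance is $O(\sigma^{-1})$ if and only if
$\Delta=O(\sigma^{-1})$. The order $\sigma^{-1}$ cannot be improved in
general, since $\hat F$ has a Poisson law if $\partial\mu=\mu$ and
$f\equiv1$.

\section{Convex hulls}\label{sec:convex}

Let $K\subset\R^d$, $d\ge2$, be a convex body, and write $|\cdot|$ for
the volume. Let $\eta$ be a Poisson process of intensity $t$ on $K$,
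let $P:=\conv(\eta)$, and let $\partial\eta$ be the restriction of
$\eta$ to the vertices of $P$. The estimator of $|K|$ from \cite{BR} is
$|P|+t^{-1}\card(\partial\eta)$. Denote its standardised error by $W$.

\begin{theorem}\label{thm:convex}
For every convex body $K\subset\R^d$ and every $t$ with $t|K|\ge2$,
\[
  d_K(W,N)+d_W(W,N)\le\frac{C_d}{\sqrt{\BE\card(\partial\eta)}}
  \le\frac{C_d'}{(\log(t|K|))^{(d-1)/2}}.
\]
\end{theorem}

For the area and the number of vertices of planar Poisson polygons, a
uniform bound of this form is due to Th\"ale \cite{Thaele}, improving
on Pardon \cite{Pardon}.

By scaling, assume that $t=1$ and $n:=|K|\ge2$. We take $f\equiv1$, so
that $\sigma^2=\BE|K\setminus P|=\BE\card(\partial\eta)$. Let $P'$ be
the convex hull of $\eta'$, and let $f_{d-1}$ denote the number of
facets, set to zero for a hull without interior. We need the following
auxiliary estimate, which is proved in the supplement. Its order
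matches the lower bound of \cite{BaRe}.

\begin{lemma}\label{lem:var}
We have $\BV|P|\le C_d(1+\BE f_{d-1}(P'))$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
For the convex hull of $j$ independent uniform points in $K$, let $m_j$
be the expected missed fraction of the volume, and let $\phi_j$ be the
expected number of facets. Let $w(y)$ be the fraction of $K$ covered by
the caps of volume at most $yn$. We use the following results of
\cite{BL,Bar89}, surveyed in \cite{Bar08}. For $j\ge j_0(d)$,
\begin{gather*}
  c_d\,w(1/j)\le m_j\le C_d\,w(1/j),\qquad \phi_j\le C_d\,j\,w(1/j),\\
  c_d\,j^{-1}(\log j)^{d-1}\le w(1/j)\le C_d\,w(1/(2j)).
\end{gather*}
Adjusting the constants for small $j$, we obtain $m_j\le C_dm_{2j}$ and
$\phi_j\le C_djm_j$ for all $j\ge1$. As $m_j$ is nonincreasing, there
is an integer $p=p(d)$ with $m_i\le C_d(1+j/(i+1))^pm_j$ for all
$i\ge0$ and $j\ge1$.

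Take $j:=\lceil2n\rceil$. Markov's inequality for $\eta(K)$ gives
$\sigma^2\ge nm_j/2\ge c_d(\log n)^{d-1}$. The variable $\pi:=\eta'(K)$
is Poisson with mean $n/2$, so $\BE(\pi+1)^{-p}\le C_dn^{-p}$.
Therefore
\[
  \BE|K\setminus P'|=n\,\BE m_\pi\le C_dnm_j\le C_d\sigma^2,\qquad
  \BE f_{d-1}(P')\le C_d\BE[\pi m_\pi]
  =C_d\tfrac n2\,\BE m_{\pi+1}\le C_d\sigma^2.
\]
Thus $\vartheta\le C_d$, and Lemma~\ref{lem:var} yields
$\Delta\le\sigma^{-4}\BV|P|\le C_d\sigma^{-2}\le C_d\sigma^{-1}$. Apply
Theorem~\ref{thm:rank} with $r=d+1$ and $\beta=\sigma^{-1}$.
\end{proof}

\section{Sharpness of the bounds}\label{sec:examples}

Let $n$ be a positive integer, and let $\lambda$ be the Lebesgue
measure on $\BX=[0,4n]$. Suppose that $\tau\colon\bN\to[0,4n]$ is
measurable, is nonincreasing in $\mu$, depends only on $\supp\mu$, and
satisfies $\tau(\mu')=\tau(\mu)$ whenever $\mu'$ and $\mu$ agree on
$[0,\tau(\mu)]$. Then $\partial\mu:=\mu_{[0,\tau(\mu)]}$ is a generator
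with $[\mu]=(\tau(\mu),4n]$. Indeed, (H1)--(H3) are immediate. In (H4),
the measures $\mu$ and $\mu'$ agree on $[0,\tau(\mu)]$, and this
interval contains $[0,\tau(\mu+\psi)]$.

\begin{example}[Kolmogorov distance]
Let $f\equiv1$, and let $\tau(\mu)$ be the minimum of $n+\sqrt n$ and
$\inf\{s\ge n:\card(\supp\mu\cap[0,s])\ge s\}$. Then
$n\le\sigma^2\le n+\sqrt n$ and $|V-1|\le n^{-1/2}$, so that
$L+\Gamma+\Delta\le3n^{-1/2}$. For large $n$, the event
\[
  n-n^{1/4}\le\eta([0,n])<n,\qquad
  \eta((n,n+\sqrt n])\ge\sqrt n+n^{1/4}
\]
has probability at least $cn^{-1/4}$, by the local limit theorem for
the Poisson law. On this event, $s\mapsto\eta([0,s])-s$ becomes
nonnegative by a jump at $\tau$, whence $0\le W\le\sigma^{-1}$. So
$d_K(W,N)\ge cn^{-1/4}$ for large $n$. Without an additional
assumption, such as finite rank, the bound
$d_K(W,N)\le C(L+\Gamma+\Delta)^{1/2}$ implied by \eqref{eq:upper} is
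therefore best possible.
\end{example}

In the remaining examples, $T\colon\R^2\to[0,2]$ is nonincreasing in
both arguments, and hence continuous almost everywhere. Let $n+\sqrt
n\,\xi_1$ and $n+\sqrt n\,\xi_2$ be the numbers of points of $\supp\mu$
in $[0,n]$ and $(n,2n]$, and put $\tau:=2n+nT(\xi_1,\xi_2)$. Let $f$
take the values $1$, $b$ and $1$ on $[0,n]$, $(n,2n]$ and $(2n,4n]$,
respectively. As $n\to\infty$, we have $L\to0$ and
\begin{equation}\label{eq:limit}
  (W,V)\to\Big(\frac{N_1+bN_2+\sqrt TN_3}{\sqrt{1+b^2+\BE T}},\
  \frac{1+b^2+T}{1+b^2+\BE T}\Big)
\end{equation}
in distribution, where $T=T(N_1,N_2)$ and the $N_i$ are independent
standard Gaussian variables. By uniform integrability, $d_W(W,N)$ and
$\BE[W\Lambda]$ converge as well.

\begin{example}[The logarithm]
Let $b=0$ and $a\ge2$. The function
$p(x):=\I\{x<0\}\min(1,\varphi(a)/\varphi(x))$ is nonincreasing, and so
is
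\[
  T(x_1,x_2):=1+\I\{\Phi(x_2)<p(x_1)\}-\I\{\Phi(-x_2)<p(-x_1)\}.
\]
By symmetry, $\BE T=1$. The function $\psi:=p\varphi$ has total
variation $2\varphi(a)$. For a smooth $1$-Lipschitz $h$,
\[
  \BE h(N_1+\sqrt TN_3)-\BE h(\sqrt2N)
  =\frac12\int_1^2\!\!\int h_t''(x)\psi(x)\,dx\,dt
  -\frac12\int_0^1\!\!\int h_t''(x)\psi(-x)\,dx\,dt.
\]
Integration by parts bounds this by $2\varphi(a)$ in absolute value.
Hence $\eps\le2\varphi(a)$ for large $n$. On the other hand, by
Lemma~\ref{lem:gamma},
\[
  \lim_{n\to\infty}\Gamma
  =-\frac1{\sqrt2}\,\BE\Big[N_1\log\frac{3+T}4\Big]
  =\frac{\log(5/3)}{\sqrt2}\int|x|\psi(x)\,dx\ge ca^2\varphi(a).
\]
Thus $\Gamma\ge c\eps\log(2+1/\eps)$ occurs with arbitrarily small
$\eps$, and the upper bound in Theorem~\ref{thm:converse} is attained.
\end{example}

\begin{example}[Signed integrands]
Let $b=-1$, and let $\gamma\in(0,1)$ be small. For $s\in(0,1)$ put
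\[
  w_s:=1-\gamma s^2/2,\qquad \alpha_s:=w_s^{-1}-1,\qquad
  p_s(x):=(1-s)w_s^{-1/2}e^{-\alpha_sx^2/2}.
\]
Then $p=p_s(x)$ is continuous and decreasing in $s$, and
$0<p\le1-s/2$. Moreover, $\alpha_s\le\gamma s^2\le2\gamma(1-p)$ and
$\alpha_sx^2\le2\log(1/p)$. Comparing the behaviour at both ends of
$(0,1)$ shows that
$\varphi(\Phi^{-1}(p))\ge cp\sqrt{(1-p)\log(1/p)}$. Consequently,
\[
  \Big|\frac{d}{dx}\Phi^{-1}(p_s(x))\Big|
  =\frac{\alpha_s|x|p}{\varphi(\Phi^{-1}(p))}\le C\sqrt\gamma\le1
\]
for small $\gamma$. It follows that
\[
  U(x_1,x_2):=\sup\Big\{s\in(0,1):\frac{x_1+x_2}{\sqrt2}
  <\Phi^{-1}\Big(p_s\Big(\frac{x_1-x_2}{\sqrt2}\Big)\Big)\Big\},
\]
with $\sup\varnothing:=0$, is nonincreasing in both arguments. Take
$T:=2\gamma U$. With $Y:=(N_1-N_2)/\sqrt2$ and $U=U(N_1,N_2)$, we have
$\BP(U>s\mid Y)=p_s(Y)$, so that
$\BE[e^{i\theta Y}\I\{U>s\}]=(1-s)e^{-w_s\theta^2/2}$. In particular,
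$U$ is uniform on $(0,1)$. Since $\gamma s+w_s$ has derivative
$\gamma(1-s)$,
\[
  \BE e^{i\theta(Y+\sqrt{\gamma U}N_3)}
  =e^{-\theta^2/2}-\frac{\gamma\theta^2}2\int_0^1(1-s)
  e^{-(\gamma s+w_s)\theta^2/2}\,ds=e^{-(1+\gamma/2)\theta^2/2}.
\]
By \eqref{eq:limit}, $W$ is asymptotically standard normal while $V$
has a nondegenerate limit. So the sign condition cannot be dropped in
Theorem~\ref{thm:converse} or Corollary~\ref{cor:iff}.
\end{example}

\section*{Supplement}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\subsection*{Proof of Theorem~\ref{thm:converse}}

The first inequality follows from \eqref{eq:upper}. For the second,
note that $\Gamma+\Delta\le4$. We may thus assume that $\eps\le1/e$,
and we put $R:=2\sqrt{\log(1/\eps)}\ge2$. By \eqref{eq:trunc},
$d_W(X,N)\le2\eps$.

We first extend this estimate to test functions of quadratic growth.
Let $\omega(m):=(|m|-R)_+^2$. The function $m^2-\omega(m)$ is
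$2R$-Lipschitz and $\BE X^2\le\BE N^2$. Hence
\begin{equation}\label{eq:tail}
  \tfrac14\BE\big[X^2\I\{|X|>2R\}\big]\le\BE\omega(X)
  \le\BE\omega(N)+4R\eps\le CR\eps.
\end{equation}
Let $h$ be locally Lipschitz with $|h'(m)|\le M(1+|m|)$. Truncating
$h'$ at $\pm M(1+R)$ writes $h$ as the sum of an $M(1+R)$-Lipschitz
function and a function bounded in absolute value by $M\omega/2$.
Therefore
\begin{equation}\label{eq:quad}
  |\BE h(X)-\BE h(N)|\le CMR\eps.
\end{equation}

\emph{Bound on $\Delta$.} Define $h$ by $h(0)=h'(0)=0$ and
$h''(m)=\Phi(-1-m)$. Then $h_t''(m)=\Phi(-(1+m)/\sqrt{1+t})$, so that
\[
  0\le h_t''\le1,\qquad -(1+t)^{-1/2}\le h_t'''\le0,\qquad
  |h_t''''|\le(1+t)^{-1}.
\]
By \eqref{eq:derivs} and $1+v(1-s^2)\ge(1-s^2)(1+v)$, the function
$G_h$ satisfies (G1). It is also convex in $m$ and nondecreasing in
$v$. Proposition~\ref{prop:stein} and \eqref{eq:steineq} yield
\[
  \BE h(X)-\BE q(V)=S(G_h)\ge-C(L+\sqrt{L\Gamma}).
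\]
Here $q'(v)=\frac12\Phi(-1/\sqrt{1+v})$, and so $q''>0$. By
\eqref{eq:jensen} and \eqref{eq:quad},
\begin{equation}\label{eq:deltabound}
  \Delta\le C(R\eps+\sqrt{\eps\Gamma}).
\end{equation}

\emph{Bound on $\Gamma$.} Since $f\ge0$, Lemma~\ref{lem:gamma} and
\eqref{eq:trunc} give
\[
  \Gamma=-\BE[W\Lambda]\le-\BE[X\Lambda]+\sqrt{L\Delta}.
\]
Let $\kappa$ be the even convex function with $\kappa(0)=0$ whose
derivative is $m/2$ truncated at $\pm R$. Regarding $\kappa$ as a
function of $(m,v)$, we can write
\begin{equation}\label{eq:three}
  -\BE[X\Lambda]=\BE\big[(V-1)\kappa'(X)-X\Lambda\big]
  +\BE\big[\kappa'(X)-X\kappa(X)\big]-S(\kappa).
\end{equation}

Consider the first term. If $|X|\le2R$, its integrand is
$X((V-1)/2-\Lambda)$, which is at most $2R\rho(V)$ in absolute value.
If $|X|>2R$, the inequalities $|V-1|\le1+\rho(V)$ and
$\Lambda^2\le\rho(V)$ bound the integrand by $2X^2+2R\rho(V)$. By
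\eqref{eq:tail}, the first term is at most $CR(\Delta+\eps)$.

The function $\kappa'(m)-m\kappa(m)$ is odd, and its derivative is
bounded by $2R(1+|m|)$. By \eqref{eq:quad}, the second term is at most
$CR^2\eps$.

For the third term, Proposition~\ref{prop:stein} gives
$-S(\kappa)\le(R+1)L+Q(\kappa)$. If $V\le3$, then
$|X-X_x|\le2|A_x|$. Hence in all cases
\[
  |\kappa'(X)-\kappa'(X_x)|\le2R\min(1,|A_x|)+2R\,\I\{V>3\}.
\]
By Lemma~\ref{lem:incr} and the Cauchy--Schwarz inequality,
\[
  Q(\kappa)\le2R\sqrt{3L\Gamma}+2R\,\BE[V\I\{V>3\}]
  \le2R\sqrt{3L\Gamma}+4R\Delta.
\]

Inserting these bounds into \eqref{eq:three} and using
\eqref{eq:deltabound}, we arrive at
\[
  \Gamma\le C\big(R^2\eps+R\Delta+R\sqrt{\eps\Gamma}\big)
  \le C\big(R^2\eps+R\sqrt{\eps\Gamma}\big).
\]
Since $\Gamma$ is finite, this implies $\Gamma\le CR^2\eps$. Then
$\Delta\le CR\eps$ by \eqref{eq:deltabound}. \qed

\subsection*{Proof of Theorem~\ref{thm:rank}}

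We have $L\le\beta$ and, by Lemma~\ref{lem:pivotal},
\begin{equation}\label{eq:gamma0}
  \Gamma\le\int|u(x)|\,\BE|D_xV|\,\lambda(dx)
  \le\beta\int u(z)^2\,\BE\lambda(\cP_1(z,\eta))\,\lambda(dz)
  \le C_r\beta\vartheta.
\end{equation}
In view of Theorem~\ref{thm:main}, only the upper bound for $d_K$
remains to be proved.

\emph{Two Kabanov--Skorohod integrals.} For $a_x(\eta)$ integrable with
respect to $\BP\otimes\lambda$, let
\[
  \KS(a):=\int a_x(\eta-\delta_x)\,\eta(dx)-\int a_x(\eta)\,\lambda(dx).
\]
The Mecke equation gives $\BE[Y\KS(a)]=\BE\int a_xD_xY\,\lambda(dx)$
for bounded $Y$. A direct calculation shows that
$D_x\KS(a)=a_x+\KS(D_xa)$ when $D_xa$ is integrable. By
\cite[Theorems~5 and~6]{Last},
\begin{equation}\label{eq:iso}
  \BE\KS(a)^2\le\BE\int a_x^2\,\lambda(dx)
  +\BE\int(D_ya_x)^2\,\lambda^2(d(x,y)).
\end{equation}
By \eqref{eq:facts}, $W=\KS(uH)$. Hence $D_xW=u(x)H_x+\KS(uD_xH)$, and
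this vanishes if $H_x=0$. Define
\[
  a_z:=u(z)\int u(x)D_xH_z\,\lambda(dx),\qquad b_x:=|u(x)|D_xW.
\]
Both are integrable because $u\in L^1(\lambda)$. Fubini's theorem gives
\begin{equation}\label{eq:Va}
  \int u(x)H_xD_xW\,\lambda(dx)=V+\KS(a).
\end{equation}
We claim that
\begin{equation}\label{eq:ab}
  \BE\KS(a)^2+\BE\KS(b)^2\le C_r\beta^2\vartheta.
\end{equation}
Put $\Theta_j:=\int u(z)^2\,\BE\lambda^j(\cP_j(z,\eta))\,\lambda(dz)$.
By Lemma~\ref{lem:pivotal}, $\Theta_j\le C_r\vartheta$ for $j\le3$. The
function $D^j_{x_1,\dots,x_j}H_z$ is bounded by $2^j$ and vanishes
outside $\cP_j(z,\eta)$. Moreover, $D_xH_z\,D_{x'}H_z$ vanishes unless
$(x,x')\in\cP_2(z,\eta)$, and $D^2_{x,y}H_z\,D^2_{x',y}H_z$ vanishes
unless $(x,x',y)\in\cP_3(z,\eta)$. Expanding the squares in
\eqref{eq:iso} therefore gives
$\BE\KS(a)^2\le C\beta^2(\Theta_2+\Theta_3)$. Again by \eqref{eq:iso},
\[
  \int\BE\KS(uD_xH)^2\lambda(dx)
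  +\int\BE\KS(uD^2_{x,y}H)^2\lambda^2(d(x,y))
  \le C(\Theta_1+\Theta_2+\Theta_3).
\]
Since
\begin{align*}
  b_x&=|u(x)|\big(u(x)H_x+\KS(uD_xH)\big),\\
  D_yb_x&=|u(x)|\big(u(x)D_yH_x+u(y)D_xH_y+\KS(uD^2_{x,y}H)\big),
\end{align*}
a further application of \eqref{eq:iso} yields
$\BE\KS(b)^2\le C\beta^2(1+\Theta_1+\Theta_2+\Theta_3)$. This proves
\eqref{eq:ab}.

\emph{Stein's equation with a weight.} For $y\in\R$, let $g=g_y$ be the
bounded solution of $g'(m)-mg(m)=\I\{m\le y\}-\Phi(y)$, with $g'(y)$
defined by this equation. By \cite[Lemma~2.3]{CGS}, the functions $g$,
$g'$ and $mg(m)$ are bounded by one in absolute value, and the last one
is increasing. Thus $g'$ is left-continuous with total variation at
most $3$. The function $\psi(m):=mg(m)+\I\{m>y\}$ is increasing, is
bounded by $2$, and its increments dominate those of $g'$ in absolute
value. As in \cite{SZ,LPY}, it follows that
\[
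  |D_xg(W)-g'(W)D_xW|\le D_xW\,D_x\psi(W).
\]
Multiplied by $|u(x)|$, the right-hand side has
$\BP\otimes\lambda$-integral $\BE[\psi(W)\KS(b)]\le2\BE|\KS(b)|$.

Let $\chi\colon[0,\infty)\to[-1,1]$ be $1$-Lipschitz. Apply
\eqref{eq:dual} to $Y=\chi(V)g(W)$, for which
\[
  D_xY=\chi(V)D_xg(W)+g(W+D_xW)D_x\chi(V).
\]
Together with \eqref{eq:Va}, this gives
\[
  \big|\BE[\chi(V)(Wg(W)-Vg'(W))]\big|
  \le\BE|\KS(a)|+2\BE|\KS(b)|+\int|u(x)|\,\BE|D_xV|\,\lambda(dx).
\]
By \eqref{eq:gamma0}, \eqref{eq:ab} and $\vartheta\ge1$, we conclude
that for all $y$
\begin{equation}\label{eq:weighted}
  \Big|\BE\big[\chi(V)(\I\{W\le y\}-\Phi(y))\big]
  -\BE\big[\chi(V)(1-V)g_y'(W)\big]\Big|\le C_r\beta\vartheta.
\end{equation}

We use \eqref{eq:weighted} twice. First take
$\chi_0(v):=\max(-1,1-v)$. Then $\chi_0(v)(1-v)=\rho(v)$ and
$|1-v-\chi_0(v)|\le\rho(v)$. Hence $|\BE\chi_0(V)|\le\Delta$ and
\[
  \big|\BE[\chi_0(V)\I\{W\le y\}]\big|\le2\Delta+C_r\beta\vartheta,
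  \qquad y\in\R.
\]
The function $g_y'$ is the sum of a constant in $[-1,1]$ and an
integral of the indicators $\I\{\cdot\le y'\}$ with respect to a signed
measure of total mass at most $3$ in variation. Therefore
\[
  \big|\BE[(1-V)g_y'(W)]\big|\le\Delta+\big|\BE[\chi_0(V)g_y'(W)]\big|
  \le C\Delta+C_r\beta\vartheta.
\]
Now \eqref{eq:weighted} with $\chi\equiv1$ completes the proof. \qed

\subsection*{Proof of Lemma~\ref{lem:var}}

Let $h_K$ be the support function of $K$, and put
$\ell_\xi(x):=h_K(\xi)-\langle x,\xi\rangle$, which is nonnegative for
$x\in K$. A cap with nonempty interior has the form
$Z=\{x\in K:\ell_{\xi_0}(x)\le1\}$. Let
$Z^*:=\{x\in K:\ell_{\xi_0}(x)\le4\}$. We first show that every finite
family of such caps $Z_i$ satisfies
\begin{equation}\label{eq:caps}
  \int_K\Big(\sum_i|Z_i|\I_{Z_i}(x)\Big)^2dx
  \le C_d\sum_i|Z_i|^3\card\{j:Z_j\subset Z_i^*\}.
\end{equation}

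Associate with $Z$ the set $U_Z:=\xi_0+\frac12(Z-Z)^\circ$, where
$\circ$ denotes the polar body. By John's theorem,
$c_d\le|U_Z||Z|\le C_d$. Choose $x_0\in K$ with $\ell_{\xi_0}(x_0)=0$.
For $x\in K$ and $s:=\ell_{\xi_0}(x)$, the point
$x_0+(x-x_0)/\max(1,s)$ lies in $Z$. Hence $|Z^*|\le4^d|Z|$, and every
$\xi\in U_Z$ satisfies
\[
  |\langle x_0-x,\xi\rangle-s|\le\tfrac12\max(1,s).
\]
This shows that $0\le\ell_\xi(x_0)\le1/2$, and then that
\[
  Z\subset\{x\in K:\ell_\xi(x)\le2\}\subset Z^*,\qquad \xi\in U_Z.
\]
In particular, if $U_{Z_i}$ meets $U_{Z_j}$, then $Z_j\subset Z_i^*$
and $|Z_j|\le4^d|Z_i|$. So the function
$a:=\sum_i|Z_i|^2\I_{U_{Z_i}}$ satisfies
\begin{equation}\label{eq:anorm}
  \|a\|_2^2\le C_d\sum_i|Z_i|^3\card\{j:Z_j\subset Z_i^*\}.
\end{equation}

Fix $g\in C_c^\infty(\R)$ with $g\ge\I_{[0,2]}$ on $[0,\infty)$ and
with vanishing moments of orders $0,\dots,d$. The latter can be
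achieved by modifying $g$ on the negative half-line. Then
$g(y)=\int e^{isy}\hat g(s)\,ds$ with
$\int|\hat g(s)||s|^{-d/2}ds<\infty$. For $x\in K$,
\[
  c_d\sum_i|Z_i|\I_{Z_i}(x)\le\int a(\xi)g(\ell_\xi(x))\,d\xi
  =\int\hat g(s)\int a(\xi)e^{ish_K(\xi)}e^{-is\langle x,\xi\rangle}
  \,d\xi\,ds.
\]
By Plancherel's theorem, the inner integral has norm
$(2\pi/|s|)^{d/2}\|a\|_2$ in $L^2(\R^d,dx)$. Minkowski's inequality and
\eqref{eq:anorm} now give \eqref{eq:caps}.

We apply this to the Poincar\'e inequality
$\BV|P|\le\BE\int_K(D_x|P|)^2dx$. The event $\eta(K)\le d$ contributes
at most $n^3\BP(\eta(K)\le d)\le C_d$. Otherwise $P$ is almost surely a
simplicial polytope with interior. Let $Z_i$ be the caps cut off by its
facets. A point of $\conv(P\cup\{x\})\setminus P$ lies beyond some
facet, and then so does $x$. Hence
$0\le D_x|P|\le\sum_i|Z_i|\I_{Z_i}(x)$. If $Z_j\subset Z_i^*$, then the
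$d$ vertices of the $j$-th facet lie in $Z_i^*$. By \eqref{eq:caps},
\[
  \BV|P|\le C_d+C_d\,\BE\sum_i|Z_i|^3\eta(Z_i^*)^d.
\]
For $\bx\in K^d$, let $Z_\pm(\bx)$ be the two caps determined by the
hyperplane through $\bx$. The multivariate Mecke equation and
$|Z^*|\le4^d|Z|$ bound the last expectation by
\[
  C_d\int_{K^d}\sum_\pm|Z_\pm|^3(1+|Z_\pm|)^de^{-|Z_\pm|}\,d\bx
  \le C_d\int_{K^d}\sum_\pm e^{-|Z_\pm|/2}\,d\bx.
\]
By the Mecke equation for $\eta'$, the integral on the right equals
$2^dd!\,(\BE f_{d-1}(P')+2\BP(\eta'(K)=d))$. \qed

\end{document}
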